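\documentclass[11pt]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QB}{\mathrm{QB}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hgt}{\mathrm{height}}
\newcommand{\fil}{\mathrm{fill}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\en}{\mathsf{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\mixed}{A_{2r}^{(2)}}

\begin{document}

\title[The combinatorial $R$-matrix in all affine types]{Quantum Yang--Baxter moves realize the combinatorial $R$-matrix in all affine types}
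\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenart and Lubovsky proved that the quantum Yang--Baxter moves of the quantum alcove model compute the combinatorial $R$-matrix of a tensor product of column shape Kirillov--Reshetikhin crystals, provided that the affine type is untwisted and all the factors are perfect. We remove both restrictions. We prove their conjecture that a composition of moves depends only on its initial and final chains of roots, and we realize the $0$-arrows which are missing from the model. We also give a uniform formula for the local energy. The model turns out to describe foldings of a polytope, of which the $R$-matrix compares two boundary paths.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kirillov--Reshetikhin (KR) crystals} $B^{p,s}$ are finite colored graphs attached to certain finite-dimensional modules of a quantum affine algebra. Those of \emph{column shape}, with $s=1$, come from the level-zero fundamental modules, and exist in every affine type \cite{Kas}. Two tensor products of them which differ only in the order of the factors are related by a unique isomorphism, the \emph{combinatorial $R$-matrix}. It is accompanied by an integer valued function, the \emph{local energy}. In type $A$ the $R$-matrix is computed by jeu de taquin, and one would like a rule which does not depend on the type.

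The \emph{quantum alcove model} \cite{LL15} extends the alcove model of Lenart and Postnikov \cite{LP07,LP08}. Its objects are certain subsets of a sequence of roots, called a $\lambda$-chain. In untwisted types it describes tensor products of column shape KR crystals, except for the last arrow of each $0$-string \cite{LNSSS2}. Lenart and Lubovsky \cite{LL18} related the models for different $\lambda$-chains by \emph{quantum Yang--Baxter moves}, and proved that these commute with the available arrows. When all the factors are perfect, those arrows form a connected graph, and they concluded that the moves realize the $R$-matrix \cite[Corollary 3.14]{LL18}. They left three questions open: whether the result of a sequence of moves is independent of the sequence \cite[Conjecture 3.12]{LL18}, how to realize the remaining $0$-arrows, and whether perfectness is needed. Kouno, Lenart, and Naito \cite{KLN} later extended the moves, in untwisted types, to arbitrary weights and initial Weyl group elements. They proved that the main statistics are preserved, and conjectured compatibility with crystal operators. Explicit bijections with tableaux are known in classical types \cite{LL15,BLS}. In twisted types there are path models \cite{NS05,Nom,AdK} and alcove walk formulas for specialized Macdonald polynomials \cite{OS}, but we know of no uniform realization of the $R$-matrix.

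In this paper we answer the three questions, in every affine type and for every initial Weyl group element. We prove the conjecture (Theorem \ref{thm:coh}), and deduce a form of the model which involves no $\lambda$-chain (Corollary \ref{cor:free}). We show how to read the individual tensor factors from an admissible subset, and prove that the moves act on them as the $R$-matrix, with no perfectness hypothesis (Theorem \ref{thm:R}). The same theorem expresses the local energy through three values of the height statistic. Finally, we construct all the $0$-arrows by means of the moves (Theorem \ref{thm:arrows}).

The main tool is an operator which acts on the initial element as well as on the subset. It commutes with the moves, and its iterates remove all the foldings; this replaces connectedness. The idea of applying maximal powers of crystal operators until an extremal element is reached is due to Akasaka and Kashiwara \cite{AK}; on paths, these powers are the Pitman transforms of \cite{BBO}. Folding a path along a gallery goes back to \cite{GL,LP08}, and was done for the lexicographic chain in \cite{LNSSS2,LNS}. The existence of an isomorphism between the crystal of quantum Lakshmibai--Seshadri paths and a tensor product is due to Naito and Sagaki \cite{NS05}, see also \cite{NNS}; Theorem \ref{thm:path} makes it explicit. Our foldings of a polytope are analogous to the growth diagrams of van Leeuwen \cite{vL}, and the prolonged galleries in Section \ref{sec:arrows} occur for the classical model in \cite{WY}.

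We do not treat non-dominant weights, nor the crystals $B^{p,s}$ with $s>1$. For the latter, even a uniform construction of the crystals is an open problem; see \cite{JS}.

\section{Background}

\subsection{Root systems}
Let $\wh{\mathfrak g}$ be an affine Kac--Moody algebra with nodes $0,\ldots,r$. We number them as in \cite{Kac}, except that in type $\mixed$ the node $0$ carries the longest simple root. The nodes $1,\ldots,r$ determine a finite root system $\Phi$, with simple roots $\alpha_1,\ldots,\alpha_r$, positive roots $\Phi^+$, Weyl group $W$, and length function $\ell$. It spans a Euclidean space $V$, and we write $\beta^\vee:=2\beta/\inner\beta\beta$. Let $\delta$ be the null root, let $\wh V:=V\oplus\R\delta$, and let $\cl:\wh V\to V$ be the projection.

The affine simple roots are $\wh\alpha_i=\alpha_i$ for $i\neq0$, and $\wh\alpha_0=\delta+\alpha_0$ with $\alpha_0=-\theta$. The vector $\theta$ and positive numbers $c_\beta$, for $\beta\in\Phi$, are as follows.
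\begin{itemize}
\item In untwisted types, $\theta$ is the highest root and $c_\beta=1$.
\item In twisted types other than $\mixed$, $\theta$ is the highest short root and $c_\beta=\inner\beta\beta/\inner\theta\theta$.
\item In type $\mixed$, $\Phi$ consists of the short roots $\pm\ve_a$ and the long roots $\pm\ve_a\pm\ve_b$, and $\theta=2\ve_1$. We have $c_\beta=1/2$ for short roots and $c_\beta=1$ for long ones.
\end{itemize}
In all cases $\Phi':=\{\beta/c_\beta:\beta\in\Phi\}$ is a root system with Weyl group $W$ and highest root $\theta$. Up to positive scalars, the real roots of $\wh{\mathfrak g}$ are the elements of $\Phi'+\Z\delta$. Let $\rho'$ be half the sum of the positive roots of $\Phi'$. For $0\le i\le r$, let $s_i\in W$ be the reflection in $\alpha_i$, and let $\wh s_i(x):=x-\inner{\cl(x)}{\alpha_i^\vee}\wh\alpha_i$ for $x\in\wh V$.

The weight lattice is $\Lambda:=\{\mu\in V:\inner\mu{\alpha_i^\vee}\in\Z\text{ for }0\le i\le r\}$. It is $W$-stable and contains $\Phi$; in type $\mixed$ it is $\Z^r$. Its dominant elements form a monoid $\Lambda^+$, generated by the level-zero fundamental weights $\varpi_1,\ldots,\varpi_r$.

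\subsection{The quantum Bruhat graph}
The graph $\QB(W)$ has vertex set $W$. For $\beta\in\Phi^+$, it has an edge $u\to us_\beta$ with label $\beta$ in the following two cases:
\[\ell(us_\beta)=\ell(u)+1\quad(\text{\emph{up edge}}),\qquad \ell(us_\beta)=\ell(u)+1-2\inner{\rho'}{c_\beta\beta^\vee}\quad(\text{\emph{down edge}}).\]
Thus it is the usual quantum Bruhat graph of $\Phi'$. The \emph{affine label} of the edge is $u\beta$ for an up edge, and $u\beta+c_\beta\delta$ for a down edge. The \emph{weight} of a directed path is the sum of $c_\beta\beta^\vee$ over the labels of its down edges.

\begin{theorem}[\cite{BFP,Pos}]\label{thm:shell}
Fix a reflection ordering of $\Phi^+$, and let $u,v\in W$.
\begin{enumerate}
\item There is a unique path from $u$ to $v$ with strictly increasing labels, and a unique one with strictly decreasing labels. Both are shortest paths.
\item All shortest paths from $u$ to $v$ have the same weight.
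\item If the labels of one of the paths in {\rm(1)} lie in a root subsystem of rank two, then so do those of the other.
\end{enumerate}
\end{theorem}

Part (3) comes from the proof of \cite[Lemma 6.7]{BFP}, as explained in \cite[Section 3.1]{LL18}.

For $0\le i\le r$, call $u\in W$ \emph{$i$-positive} if $u^{-1}\alpha_i$ is a positive multiple of a positive root, and \emph{$i$-negative} otherwise. Left multiplication by $s_i$ reverses this \emph{$i$-sign}. The next lemma is essentially the diamond lemma of \cite{LNSSS1,LL15}. We need it with affine labels, so we prove it in Section \ref{sec:diamond}.

\begin{lemma}\label{lem:diamond}
\begin{enumerate}
\item If $u$ is $i$-positive, then $u\to s_iu$ is an edge. Its affine label is a positive multiple of $\wh\alpha_i$.
\item If $u\to v$ is an edge with $u$ $i$-positive and $v$ $i$-negative, then $v=s_iu$.
\item If $u\to v$ is an edge with affine label $\wh\gamma$, and $u,v$ have the same $i$-sign, then $s_iu\to s_iv$ is an edge with the same label and with affine label $\wh s_i\wh\gamma$.
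\item In type $\mixed$, no down edge has a label $\ve_a+\ve_b$.
\end{enumerate}
\end{lemma}

\subsection{Kirillov--Reshetikhin crystals}
We write $e_i,f_i,\ve_i,\varphi_i$ for the usual crystal data. As in \cite{LL18}, $f_i$ acts on the left factor of $b_1\otimes b_2$ if $\ve_i(b_1)\ge\varphi_i(b_2)$, and on the right factor otherwise. For $\mathbf p=(p_1,\ldots,p_d)$ let $B^{\otimes\mathbf p}:=B^{p_1,1}\otimes\cdots\otimes B^{p_d,1}$. This crystal is connected, and has only one element of weight $\varpi_{p_1}+\cdots+\varpi_{p_d}$ \cite{AK,Kas}. If $\mathbf p'$ is a permutation of $\mathbf p$, the \emph{combinatorial $R$-matrix} is the unique crystal isomorphism $R:B^{\otimes\mathbf p}\to B^{\otimes\mathbf p'}$.

The \emph{local energy} is the function $\en$ on $B^{p,1}\otimes B^{q,1}$ which vanishes on the element of weight $\varpi_p+\varpi_q$, and satisfies
\begin{equation}\label{eq:energy}
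\en(f_ib)-\en(b)=\begin{cases}
1&\text{if $i=0$ and $f_0$ acts on the left factor of both $b$ and $R(b)$},\\
-1&\text{if $i=0$ and $f_0$ acts on the right factor of both $b$ and $R(b)$},\\
0&\text{otherwise}.\end{cases}
\end{equation}

A \emph{path} is a continuous piecewise linear map $\eta:[0,1]\to V$ with $\eta(0)=0$ and $\wt(\eta):=\eta(1)\in\Lambda$. Fix $i$, and put $g(x):=\inner x{\alpha_i^\vee}$ and $M:=\max g\circ\eta$. If $M\ge1$, let
\begin{equation}\label{eq:pathf}
(f_i\eta)(t):=\eta(t)-\max\Big(0,\ \max_{t'\le t}g(\eta(t'))-M+1\Big)\alpha_i\,;
\end{equation}
otherwise $f_i\eta$ is undefined. This map is injective, and its inverse $e_i$ is defined on $\eta$ exactly when $M\ge g(\eta(1))+1$. These are Littelmann's operators \cite{Lit}, transported by the reversal $\eta(t)\mapsto\eta(1)-\eta(1-t)$. On a concatenation $\eta_1*\eta_2$ of paths whose maxima $M$ are integers, they act by the tensor product rule above.

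Let $\PP(\pi)$ be the set of paths obtained from $\pi$ by the operators $e_i,f_i$, $0\le i\le r$. Let $\pi_\lambda(t):=t\lambda$. We use the following result, valid in all affine types, to identify $B^{p,1}$ with a set of paths.

\begin{theorem}[\cite{NS03,NS05,NS06}]\label{thm:NS}
The crystal $\PP(\pi_{\varpi_p})$ is isomorphic to $B^{p,1}$.
\end{theorem}

\subsection{The quantum alcove model}
The hyperplanes $H_{\beta,l}:=\{x\in V:\inner x{\beta^\vee}=l\}$, for $\beta\in\Phi^+$ and $l\in\Z$, cut $V$ into \emph{alcoves}. For an alcove $C$, let $\kappa_\beta(C)$ be the integer with $\kappa_\beta(C)-1<\inner x{\beta^\vee}<\kappa_\beta(C)$ on $C$. The fundamental alcove $A_\circ$ has all $\kappa_\beta=1$, and $C_\circ:=-A_\circ$ has all $\kappa_\beta=0$. Write $C\le C'$ if $\kappa_\beta(C)\le\kappa_\beta(C')$ for all $\beta\in\Phi^+$.

A \emph{rising gallery} is a sequence $\Gamma=(C_0<C_1<\cdots<C_m)$ in which consecutive alcoves share a wall. The wall between $C_{j-1}$ and $C_j$ spans a hyperplane $H_j=H_{\beta_j,l_j}$. If $C\le Z$, the rising galleries from $C$ to $Z$ are the galleries of minimal length, and the alcoves on them are the $D$ with $C\le D\le Z$. For $\lambda\in\Lambda^+$, a \emph{$\lambda$-chain} is a rising gallery from $C_\circ$ to $C_\circ+\lambda$; it is determined by the sequence $(\beta_1,\ldots,\beta_m)$. A $\lambda$-chain followed by the translate of a $\mu$-chain is a $(\lambda+\mu)$-chain. Our galleries are the images under $x\mapsto-x$ of those in \cite{LL18}, which does not affect the notions below.

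\begin{definition}\label{def:adm}
Let $\Gamma$ be a rising gallery with $C_0=C_\circ$, let $w\in W$, and let $J\subseteq\{1,\ldots,m\}$. Put $w_0:=w$, and $w_j:=w_{j-1}s_{\beta_j}$ if $j\in J$, while $w_j:=w_{j-1}$ if $j\notin J$. The subset $J$, or the sequence $(w_j)$, is \emph{admissible} if $w_{j-1}\to w_j$ is an edge of $\QB(W)$ for every $j\in J$. In type $\mixed$ we add a \emph{parity condition}: if this is a down edge and $\beta_j$ is short, then $l_j$ is even. Let $\A(w,\Gamma)$ be the set of admissible subsets.
\end{definition}

The model of \cite{LL15,LL18} is $\A(1,\Gamma)$, for a $\lambda$-chain $\Gamma$ of untwisted type. General $w$ appears in \cite{LNS}, and conditions of the same kind for type $\mixed$ in \cite{OS,Nom}.

For $J\in\A(w,\Gamma)$, define affine maps $\wh\psi_j:V\to\wh V$ by $\wh\psi_0:=w$ and
\begin{equation}\label{eq:psi}
\wh\psi_j(x):=\begin{cases}\wh\psi_{j-1}(x)-(\inner x{\beta_j^\vee}-l_j)\,\wh\gamma_j&\text{if }j\in J,\\ \wh\psi_{j-1}(x)&\text{if }j\notin J,\end{cases}
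\end{equation}
where $\wh\gamma_j$ is the affine label of $w_{j-1}\to w_j$. Write $\wh\psi_j=\psi_j-h_j\delta$ with $\psi_j=\cl\circ\wh\psi_j$. For $j\in J$, the map $\psi_j$ is $\psi_{j-1}$ composed on the right with the reflection in $H_j$. So $\psi_j$ is an isometry with linear part $w_j$, which preserves $\Lambda$ and permutes the hyperplanes. If $\Gamma$ is a $\lambda$-chain, we set
\[\wt(J):=\psi_m(\lambda),\qquad \hgt(J):=h_m(\lambda)=\sum_{j}c_{\beta_j}\big(\inner\lambda{\beta_j^\vee}-l_j\big),\]
where the sum is over the positions $j\in J$ of the down edges.

\section{The main results}

The results can be previewed in one picture. An admissible subset for an $(\varpi_p+\varpi_q)$-chain determines a folding of the parallelogram spanned by $\varpi_p$ and $\varpi_q$. The two boundary paths from $0$ to $\varpi_p+\varpi_q$ are folded into an element of $B^{p,1}\otimes B^{q,1}$ and its image under $R$. The local energy is the alternating sum of the heights of the four vertices.

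\subsection{Quantum Yang--Baxter moves}
A \emph{window} of a rising gallery $\Gamma$ is a segment $(C_y,\ldots,C_z)$ which goes halfway around a face $G$ of codimension two. Thus $H_{y+1},\ldots,H_z$ are all the hyperplanes containing $G$, and $\beta_{y+1},\ldots,\beta_z$ are the positive roots of a rank two subsystem. They are increasing for a suitable reflection ordering of $\Phi^+$. Going around $G$ the other way gives a rising gallery $\Gamma'$, in which these hyperplanes are crossed in the opposite order. Any two rising galleries with the same ends are connected by such reversals, since any two reduced words for an element of a Coxeter group are connected by braid moves; see \cite{LP07,Len}.

The \emph{quantum Yang--Baxter move} \cite{LL18} keeps the elements $w_j$ with $j\le y$ or $j\ge z$. It replaces the increasing path from $w_y$ to $w_z$ by the decreasing one.

\begin{lemma}\label{lem:move}
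In every affine type, the move is a bijection $\A(w,\Gamma)\to\A(w,\Gamma')$. It preserves $\wh\psi_j$ for $j\le y$ and $j\ge z$. Two admissible sequences which agree at these indices are related by the move.
\end{lemma}

\begin{proof}
Apart from the parity condition, the first and last statements follow from Theorem \ref{thm:shell}. The two paths from $w_y$ to $w_z$ have the same weight $\xi$. For both of them, $\wh\psi_z-\wh\psi_y$ vanishes on $G$ and has linear part $x\mapsto w_zx-w_yx-\inner x\xi\delta$. This gives the second statement.

Consider type $\mixed$. By Lemma \ref{lem:diamond}(4), a down edge contributes $\ve_a$ to $\xi$ if its label is short, and some $\ve_a-\ve_b$ otherwise. So the two paths have equally many down edges with short label. This settles the case where all short roots in the window have $l_j$ of the same parity. In the remaining case, the window contains hyperplanes $H_{\ve_a,l}$ and $H_{\ve_b,l'}$ with $l+l'$ odd, and no other hyperplane contains their intersection. Then $\xi$ determines the labels of the down edges, and the condition is again preserved.
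\end{proof}

The following theorem is proved in Section \ref{sec:coh}.

\begin{theorem}\label{thm:coh}
Let $\Gamma,\Gamma'$ be rising galleries from $C_\circ$ to the same alcove, and let $w\in W$. All compositions of quantum Yang--Baxter moves leading from $\Gamma$ to $\Gamma'$ give the same bijection $Y:\A(w,\Gamma)\to\A(w,\Gamma')$.
\end{theorem}

For $w=1$ and $\lambda$-chains of untwisted type, this is the first assertion of \cite[Conjecture 3.12]{LL18}. The second assertion concerns the composites of these bijections with one fixed bijection, so it follows as well.

For $Z\ge C_\circ$, let $\Omega(Z)$ be the union of the closed alcoves $\overline C$ with $C_\circ\le C\le Z$. It is the convex polytope given by $-1\le\inner x{\beta^\vee}\le\kappa_\beta(Z)$ for $\beta\in\Phi^+$.

\begin{corollary}\label{cor:free}
Let $\Gamma$ end at $Z$, and let $J\in\A(w,\Gamma)$. The sequence $(w_j)$ extends uniquely to a family $(w_C)_{C_\circ\le C\le Z}$ whose restriction to every rising gallery $\Gamma'$ from $C_\circ$ to $Z$ is admissible. This restriction is $Y(J)$. The affine maps \eqref{eq:psi} attached to the alcoves glue to a continuous map
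\[\wh\psi_J=\psi_J-h_J\delta:\ \Omega(Z)\to\wh V,\qquad\text{and}\qquad\wh\psi_{Y(J)}=\wh\psi_J.\]
\end{corollary}

\begin{proof}
Given $C$, choose $\Gamma'$ through $C$, and read $w_C$ and $\wh\psi_C$ from $Y(J)$. Two such galleries are connected by reversals made before $C$ and after $C$. By Theorem \ref{thm:coh} and Lemma \ref{lem:move}, the choice is therefore irrelevant. Uniqueness follows from the last statement of that lemma.

Two adjacent alcoves of $\Omega(Z)$ are consecutive in some $\Gamma'$, so their maps agree on the hyperplane between them. If $x\in\overline C\cap\overline{C'}$, a minimal gallery from $C$ to $C'$ stays in $\Omega(Z)$, and crosses only hyperplanes through $x$. Hence $\wh\psi_C(x)=\wh\psi_{C'}(x)$.
\end{proof}

\subsection{The combinatorial $R$-matrix and the local energy}
Let $\lambda\in\Lambda^+$. A path $\pi$ ending at $\lambda$ is \emph{monotone} if $\inner{\pi(t)}{\beta^\vee}$ is weakly increasing for all $\beta\in\Phi^+$. It then lies in the box
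\[\Pi_\lambda:=\{x\in V:0\le\inner x{\beta^\vee}\le\inner\lambda{\beta^\vee}\text{ for }\beta\in\Phi^+\}\subset\Omega(C_\circ+\lambda).\]
For a $\lambda$-chain $\Gamma$ and $J\in\A(w,\Gamma)$, define the \emph{folded path} $\Psi_\pi(J):=\psi_J\circ\pi$. It has weight $\wt(J)$, and $\Psi_\pi\circ Y=\Psi_\pi$.

\begin{theorem}\label{thm:path}
Let $\pi,\pi'$ be monotone paths ending at $\lambda$, let $\Gamma$ be any $\lambda$-chain, and let $w\in W$.
\begin{enumerate}
\item The map $\Psi_\pi$ is a bijection from $\A(w,\Gamma)$ to $\PP(\pi)$.
\item The map $\Psi_{\pi'}\circ\Psi_\pi^{-1}$ does not depend on $w$ or $\Gamma$. It is an isomorphism of affine crystals $\PP(\pi)\to\PP(\pi')$, and sends $\pi$ to $\pi'$.
\end{enumerate}
\end{theorem}

For each $p$ fix an arbitrary $\varpi_p$-chain $\Gamma(p)$, and let $\Gamma(\mathbf p):=\Gamma(p_1)\cdots\Gamma(p_d)$. An element $J\in\A(w,\Gamma(\mathbf p))$ is the same as a sequence of blocks $J_a\in\A(v_{a-1},\Gamma(p_a))$, where $v_0=w$ and $v_a$ is the last Weyl group element of $J_a$. (The parity condition is invariant under translation by $\Lambda$.) Define
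\[\fil(J):=b_1\otimes\cdots\otimes b_d\in B^{\otimes\mathbf p},\qquad b_a:=\Psi_{\pi_{\varpi_{p_a}}}(J_a).\]
In words, the $a$th factor is the segment from $0$ to $\varpi_{p_a}$, folded by the $a$th block.

\begin{theorem}\label{thm:R}
Let $\wh{\mathfrak g}$ be of any affine type, let $w\in W$, and let $\mathbf p'$ be a permutation of $\mathbf p$.
\begin{enumerate}
\item The map $\fil:\A(w,\Gamma(\mathbf p))\to B^{\otimes\mathbf p}$ is a bijection. For any composition $Y$ of quantum Yang--Baxter moves from $\Gamma(\mathbf p)$ to $\Gamma(\mathbf p')$, we have
\[R(\fil(J))=\fil(Y(J)).\]
\item Let $\mathbf p=(p,q)$ and $\mathbf p'=(q,p)$. If $J_1$ and $J_1'$ are the first blocks of $J$ and $Y(J)$, then
\[\en(\fil(J))=\hgt(J_1)+\hgt(J_1')-\hgt(J).\]
Here the three heights refer to $\Gamma(p)$, $\Gamma(q)$, and $\Gamma(p)\Gamma(q)$, respectively.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:C2}
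In type $C_2^{(1)}$ the crystal $B^{1,1}$ is not perfect. Take
\[\Gamma(1)=(\ve_1-\ve_2,\,2\ve_1,\,\ve_1+\ve_2),\qquad\Gamma(2)=(2\ve_2,\,\ve_1+\ve_2,\,2\ve_1,\,\ve_1+\ve_2).\]
We pass from $\Gamma(1)\Gamma(2)$ to $\Gamma(2)\Gamma(1)$ by reversing positions $1$--$4$, and then positions $4$--$5$. Let $w=1$ and $J=\{1,2,3,4,6\}$. In terms of signed permutations, its path is
\[12\to21\to\bar21\to\bar12\to\bar1\bar2\to1\bar2,\]
and only the last edge goes down. The first move fixes the subset, and the second gives $Y(J)=\{1,2,3,5,6\}$. Both first blocks have height $0$, while $\hgt(J)=1$. Therefore
\[R(\pi_{-\ve_1}\otimes\pi_{\ve_1-\ve_2})=\pi_{-\ve_1-\ve_2}\otimes\pi_{\ve_1},\qquad \en(\pi_{-\ve_1}\otimes\pi_{\ve_1-\ve_2})=-1.\]
\end{example}

\subsection{The missing arrows}\label{sec:arrows}
Fix $i$, and let $g(x)=\inner x{\alpha_i^\vee}$. Given an admissible subset $J$, call a position $j$ \emph{critical of level $N$} if $\psi_{j-1}(H_j)$ is the hyperplane $g=N$, with $N\in\Z$.

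Suppose that $\Gamma$ is a $\lambda$-chain. Let $M$ be the maximum of $g(\wt(J))$ and the levels of the critical positions. Let $n$ be the first critical position of level $M$, or $m+1$ if there is none. If $M\ge2$, or if $M=1$ and $w$ is $i$-positive, let $k$ be the last critical position before $n$, and set
\begin{equation}\label{eq:f}
f_i(J):=(J\setminus\{n\})\cup\{k\}.
\end{equation}
Otherwise $f_i(J)$ is undefined. Lemma \ref{lem:ops} shows that this makes sense, and that $f_i(J)\in\A(w,\Gamma)$. For $w=1$ in untwisted types, these are the operators of \cite{LL15,LL18}. The identity is $0$-negative, and this is why some $0$-arrows are lost. We recover them by changing $w$.

Let $\Delta$ be a rising gallery from $C_\circ$ to $A_\circ$. It crosses the hyperplanes $H_{\beta,0}$ in a reflection ordering. Let $\Gamma^+$ be a rising gallery from $A_\circ$ to $A_\circ+\lambda$. The gallery $\Gamma\Delta$, in which $\Delta$ is translated by $\lambda$, has the same ends as $\Delta\Gamma^+$. For $w,w'\in W$, define $T_{w,w'}:\A(w,\Gamma)\to\A(w',\Gamma)$ in three steps.
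\begin{enumerate}
\item[(i)] View $J$ as an element of $\A(w,\Gamma\Delta)$, and move it to $\A(w,\Delta\Gamma^+)$.
\item[(ii)] Its part in $\Delta$ is a path from $w$ to some $v$. Replace this part by the increasing path from $w'$ to $v$.
\item[(iii)] Move the result to $\A(w',\Gamma\Delta)$, and discard its part in $\Delta$.
\end{enumerate}
Step (ii) respects the parity condition, because all the hyperplanes involved have $l=0$.

\begin{theorem}\label{thm:arrows}
The map $T_{w,w'}$ is a bijection which does not depend on $\Delta$ or $\Gamma^+$. For each $i$ choose an $i$-positive element $v$, for instance $v=1$ if $i\ne0$ and $v=s_0$ if $i=0$, and put
\[\widetilde f_i:=T_{v,w}\circ f_i\circ T_{w,v}.\]
\begin{enumerate}
\item With the operators $\widetilde f_i$, the maps $\Psi_\pi$ and $\fil$ are isomorphisms of affine crystals, with all arrows included.
\item The operators $\widetilde f_i$ commute with the quantum Yang--Baxter moves.
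\item If $w$ is $i$-positive, then $f_i=\widetilde f_i$. Otherwise, $f_i$ is the restriction of $\widetilde f_i$ to the elements with $\varphi_i\ge2$.
\end{enumerate}
\end{theorem}

In Example \ref{ex:C2}, $f_0(J)$ is undefined. We have $T_{1,s_0}(J)=\{4,6\}$, which $f_0$ sends to $\{2,4\}$, and $T_{s_0,1}(\{2,4\})=\{4\}$. So $\widetilde f_0(J)=\{4\}$, with filling $\pi_{\ve_1}\otimes\pi_{\ve_1-\ve_2}$.

Theorems \ref{thm:path}, \ref{thm:R}, and \ref{thm:arrows} are proved in Section \ref{sec:paths}.

\section{Proof of Theorem \ref{thm:coh}}\label{sec:coh}

In this section $\Gamma$ is any rising gallery starting at $C_\circ$. We first study the folded gallery with respect to one simple root, then the operators which act on it, and finally their iterates.

\subsection{Levels in a folded gallery}
Fix $i$ and $J\in\A(w,\Gamma)$. Let $\sigma_j\in\{+,-\}$ be the $i$-sign of $w_j$, and let $D_j:=\psi_j(C_j)$. Let $a_j$ be the integer with $a_j-1<g<a_j$ on the alcove $D_j$. Put
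\[L_j:=\begin{cases}a_j&\text{if }\sigma_j=+,\\ a_j-1&\text{if }\sigma_j=-,\end{cases}\qquad\qquad M=M(J):=\max_{0\le j\le m}L_j.\]
Informally, $L_j$ is the level towards which the folded gallery is heading.

\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item We have $L_0=0$. So $a_0=0$ if $w$ is $i$-positive, and $a_0=1$ otherwise. If $\Gamma$ is a $\lambda$-chain, then $L_m=g(\wt(J))$.
\item A critical position $j$ has level $L_{j-1}$, and is of one of the following four kinds:
\[\begin{array}{l|c|c|c|c|c}
&\sigma_{j-1}&\text{position}&\sigma_j&a_j-a_{j-1}&L_j-L_{j-1}\\\hline
\text{ascent}&+&j\notin J&+&1&1\\
\text{peak}&+&j\in J&-&0&-1\\
\text{descent}&-&j\notin J&-&-1&-1\\
\text{valley}&-&j\in J&+&0&1
\end{array}\]
\item If $j$ is not critical, then $a_j=a_{j-1}$ and $(\sigma_{j-1},\sigma_j)\neq(+,-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $uC_\circ$, the values of $g$ lie in $(-1,0)$ if $u$ is $i$-positive, and in $(0,1)$ otherwise. This gives (1), since $D_0=wC_\circ$ and, for a $\lambda$-chain, $D_m=\wt(J)+w_mC_\circ$.

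Note that $D_j=D_{j-1}$ if $j\in J$. Otherwise these alcoves are separated by $\psi_{j-1}(H_j)$ only, and $w_{j-1}\beta_j$ points from $D_{j-1}$ to $D_j$. In both cases $D_{j-1}$ is on the side of $\psi_{j-1}(H_j)$ opposite to $w_{j-1}\beta_j$. If $j$ is critical, this root is a multiple of $\alpha_i$ with sign $\sigma_{j-1}$, and (2) follows. The first claim in (3) follows too.

Conversely, suppose that $w_{j-1}\beta_j$ is proportional to $\alpha_i$. Since $\psi_{j-1}(0)\in\Lambda$, the position $j$ is critical, except that
\begin{equation}\label{eq:parity}
\text{in type $\mixed$ with $i=0$, it is critical if and only if $l_j$ is even.}
\end{equation}
If $(\sigma_{j-1},\sigma_j)=(+,-)$, then $w_j=s_iw_{j-1}$ by Lemma \ref{lem:diamond}(2). For $i=0$ this is a down edge, so the parity condition applies. Hence $j$ is critical.
\end{proof}

We record three consequences. First, if $L_j=L_{j-1}$, then $j$ is not critical and $\sigma_j=\sigma_{j-1}$. Second, $a_j$ increases only at an ascent, where $a_j=L_j$; thus
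\begin{equation}\label{eq:bound}
a_j\le\max(a_0,L_0,\ldots,L_j).
\end{equation}
Third, $L_j$ decreases only at critical positions; thus
\begin{equation}\label{eq:M}
\text{$M$ is the maximum of $L_m$ and the levels of the critical positions.}
\end{equation}
In particular, $M$ agrees with the number in Section \ref{sec:arrows}.

\subsection{Lemmas}
We consider two cases:
\[\text{(A)}\quad M>a_0;\qquad\qquad\text{(B)}\quad M=a_0=0.\]
If $w$ is $i$-positive, one of them holds. In either case let $k$ be the first index with $L_k=M$. Let $n>k$ be the first index with $L_n\ne M$, or $m+1$ if there is none. We call $\{k,\ldots,n-1\}$ the \emph{run} of $J$.

\begin{lemma}\label{lem:ops}
Assume {\rm(A)} or {\rm(B)}.
\begin{enumerate}
\item We have $\sigma_j=+$ on the run, and $n$ is a peak if $n\le m$. In case {\rm(A)} the position $k$ is an ascent, and in case {\rm(B)} we have $k=0$.
\item Replacing $w_j$ by $s_iw_j$ for $j$ in the run gives an admissible sequence. We denote it by $f_i(J)\in\A(w,\Gamma)$ in case {\rm(A)}, and by $\sw_i(J)\in\A(s_iw,\Gamma)$ in case {\rm(B)}.
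\item The maps attached to $f_i(J)$ are
\begin{equation}\label{eq:newpsi}
\wh\psi_j\ \ (j<k),\qquad\wh\psi_j-(g\circ\psi_j-M+1)\wh\alpha_i\ \ (k\le j<n),\qquad\wh\psi_j-\wh\alpha_i\ \ (j\ge n).
\end{equation}
The isometries attached to $\sw_i(J)$ are $s_i\psi_j$ for $j<n$, and $\psi_j$ for $j\ge n$.
\item We have $M(f_i(J))=M-1$. Both $f_i$ and $\sw_i$ are injective on their domains.
\item If $w$ is $i$-positive and $M>L_m$, then $J$ is in the image of $f_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Case (B) has $k=0$ and $\sigma_0=+$. In case (A) we have $k>0$ and $L_{k-1}=M-1$. By \eqref{eq:bound}, $a_{k-1}\le M-1$, which forces $\sigma_{k-1}=+$. So $k$ is an ascent. The sign is constant on the run. Hence $n$, if it is at most $m$, is an ascent or a peak, and the maximality of $M$ excludes an ascent.

(2) In case (A), the new step at $k$ is an edge by Lemma \ref{lem:diamond}(1), and satisfies the parity condition by \eqref{eq:parity}. Edges inside the run remain edges by Lemma \ref{lem:diamond}(3). In type $\mixed$, the reflection $s_i$ changes the sign of no short root except those proportional to $\alpha_i$. So an edge inside the run with short label keeps its type, up or down, and the parity condition persists. If $n\le m$, the edge at $n$ disappears, because $w_n=s_iw_{n-1}$. Thus $f_i(J)$ is given by \eqref{eq:f}.

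(3) Suppose that $j$ is critical of level $N$ and $\sigma_{j-1}=+$. By Lemma \ref{lem:diamond}(1), a folding at $j$ subtracts $(g\circ\psi_{j-1}-N)\wh\alpha_i$ in \eqref{eq:psi}. With $N=M-1$, this gives \eqref{eq:newpsi} at $k$. The formula propagates along the run, since the affine labels there are transformed by $\wh s_i$. With $N=M$, we get $\wh\psi_n=\wh\psi_{n-1}-(g\circ\psi_{n-1}-M)\wh\alpha_i$, which gives \eqref{eq:newpsi} at $n$. The later increments do not change. The statement for $\sw_i$ follows from $\psi_n=s_i\psi_{n-1}$.

(4) By (3), the levels of $f_i(J)$ are $L_j$ for $j<k$, then $M-2$ on the run, and then $L_j-2$, starting with $M-3$ at $n$. So the new maximum is $M-1$. It is last attained at $k-1$, and $n$ is the first change of level after $k$. Hence the run can be recovered from $f_i(J)$. The levels of $\sw_i(J)$ are $0$ before $n$ and $-1$ at $n$, so the run is again recovered.

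(5) Let $k'-1$ be the last index with level $M$. All $a_j\le M$ by \eqref{eq:bound}, so $\sigma_{k'-1}=+$ and $k'$ is a peak. Let $n'>k'$ be the first index with $L_{n'}\ne M-1$, or $m+1$ if there is none. Then $\sigma_j=-$ for $k'\le j<n'$. If $n'\le m$, then $L_{n'}=M-2$ and $n'$ is a descent. Multiply $w_j$ by $s_i$ for $k'\le j<n'$. This removes the edge at $k'$ and creates one at $n'$ if $n'\le m$, and the result $J'$ is admissible as in (2). Its levels are $L_j$ for $j<k'$, then $M+1$ for $k'\le j<n'$, and then $L_j+2\le M+1$, starting with $M$ at $n'$. So its run is $\{k',\ldots,n'-1\}$, and $f_i(J')=J$.
\end{proof}

The next lemma extends \cite[Theorem 3.8]{LL18}. The observation about the two ends of a window is taken from the proof given there.

\begin{lemma}\label{lem:comm}
A quantum Yang--Baxter move preserves $M$, and commutes with $f_i$ and $\sw_i$.
\end{lemma}

\begin{proof}
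Let $J$ and $J'$ be related by the move in a window $(C_y,\ldots,C_z)$ around $G$. By Lemma \ref{lem:move}, they have the same $D_j$, $\sigma_j$, $L_j$ for $j\le y$ and $j\ge z$. They also have the same critical positions, with the same levels, outside $\{y+1,\ldots,z\}$.

\emph{Claim.} If $J$ has a critical position of level $N$ in the window, then either $J'$ has one too, or $L_z>N$.

The maps $\psi_y,\ldots,\psi_z$ of both $J$ and $J'$ agree on $G$. So $g=N$ on $\psi_y(G)$, and every critical position of $J'$ in the window has level $N$. Suppose that there is none. The preimages of the hyperplane $g=N$ under $\psi_y$ and $\psi_z$ contain $G$, so they belong to the window. The alcove $C_y$ is on the negative side of all hyperplanes of the window, and $C_z$ is on the positive side. Therefore
\[g<N\text{ on }D_y\iff\sigma_y=+,\qquad\qquad g>N\text{ on }D_z\iff\sigma_z=+.\]
Apply Lemma \ref{lem:levels}(3) to $J'$. It gives $a_y=a_z$, so $D_y$ and $D_z$ are on the same side and $\sigma_y\ne\sigma_z$. It also excludes $(\sigma_y,\sigma_z)=(+,-)$. Hence $\sigma_z=+$ and $L_z=a_z>N$, proving the claim.

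The claim, its symmetric version, and \eqref{eq:M} give $M(J)=M(J')$. So (A) and (B) hold for $J$ exactly when they hold for $J'$. Since $L_z\le M$, the claim also shows that $J$ has a critical position of level $M$ in the window if and only if $J'$ does. Now an index $j$ lies in the run if and only if $L_j=M$ and no critical position $j'\le j$ has level $M$. So the runs of $J$ and $J'$ contain the same indices $j\le y$ and $j\ge z$. The images of $J$ and $J'$ under $f_i$, or under $\sw_i$, thus agree at these indices. By Lemma \ref{lem:move}, they are related by the move.
\end{proof}

For $i$-positive $w$, define
\[S_i:\A(w,\Gamma)\to\A(s_iw,\Gamma),\qquad S_i(J):=\sw_i\big(f_i^{M(J)}(J)\big).\]
We use the convention $\min\emptyset:=m+1$.

\begin{lemma}\label{lem:push}
Let $j_0:=\min J$. Then $\min S_i(J)\ge j_0$. The inequality is strict if $J\neq\emptyset$ and $w\beta_{j_0}$ is proportional to $\alpha_i$.
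\end{lemma}

\begin{proof}
For $0\le N\le M$, let $I_N$ be the first maximal interval of indices on which $L_j=N$. These intervals occur from left to right, since $L_0=0$ and the levels change by at most $1$. By the proof of Lemma \ref{lem:ops}(4), the operator $f_i$ changes nothing before its run, and the level still changes at the start of the run. So the successive runs in the definition of $S_i$ are $I_M,I_{M-1},\ldots,I_0$. Thus $S_i$ multiplies $w_j$ by $s_i$ exactly for $j\in\bigcup_NI_N$, and all these $w_j$ are $i$-positive.

For $j<j_0$ we have $w_j=w$, so the only critical positions before $j_0$ are ascents. Hence every $j<j_0$ lies in $I_{L_j}$, and the new sequence equals $s_iw$ at all these indices. This proves the inequality. If $w\beta_{j_0}$ is proportional to $\alpha_i$, then $w_{j_0}=s_iw$ is $i$-negative and is left unchanged. So $j_0\notin S_i(J)$.
\end{proof}

\begin{lemma}\label{lem:straight}
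For each $w\in W$ there is a composition of operators $S_i$ which sends every element of $\A(w,\Gamma)$ to $\emptyset\in\A(w,\Gamma)$.
\end{lemma}

\begin{proof}
Choose $\xi$ in the coroot lattice of $\Phi'$ with $w^{-1}\xi$ strictly dominant. The translation $x\mapsto x-\inner{\cl(x)}\xi\delta$ lies in the affine Weyl group. The positive roots in $\Phi'+\Z\delta$ which it makes negative project, under $\cl$, exactly onto $w\Phi'^+$. If $\wh s_{i_e}\cdots\wh s_{i_1}$ is a reduced word for the translation, these roots are, up to positive scalars, the $\wh s_{i_1}\cdots\wh s_{i_{a-1}}\wh\alpha_{i_a}$.

Put $v_a:=s_{i_a}\cdots s_{i_1}w$. It follows that $v_{a-1}$ is $i_a$-positive, and that every positive root is proportional to some $v_{a-1}^{-1}\alpha_{i_a}$. Moreover $v_e=w$. So $S:=S_{i_e}\cdots S_{i_1}$ maps $\A(w,\Gamma)$ to itself. By Lemma \ref{lem:push}, it fixes $\emptyset$ and strictly increases $\min J$ for $J\neq\emptyset$. Hence $S^m$ has the required property.
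\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem {\rm\ref{thm:coh}}]
Let $Y_1,Y_2$ be two compositions of moves from $\Gamma$ to $\Gamma'$, and let $J\in\A(w,\Gamma)$. By Lemma \ref{lem:straight}, some word $F$ in the operators $f_i$ and $\sw_i$ sends $J$ to $\emptyset$. Every move fixes $\emptyset$. So, by Lemma \ref{lem:comm}, $F$ is defined on $Y_1(J)$ and $Y_2(J)$, and sends both to $\emptyset$. Since $F$ is injective by Lemma \ref{lem:ops}(4), we have $Y_1(J)=Y_2(J)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:path}, \ref{thm:R}, and \ref{thm:arrows}}\label{sec:paths}

From now on $\Gamma$ is a $\lambda$-chain, and $\pi$ is a monotone path ending at $\lambda$.

\subsection{Lemmas}
We say that $\Gamma$ \emph{carries} $\pi$ if there are times $0=\tau_0\le\tau_1\le\cdots\le\tau_{m+1}=1$ with $\pi([\tau_j,\tau_{j+1}])\subseteq\overline{C_j}$ for all $j$. In this case $\Psi_\pi(J)=\psi_j\circ\pi$ on $[\tau_j,\tau_{j+1}]$.

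\begin{lemma}\label{lem:carry}
Every monotone path is carried by some $\lambda$-chain.
\end{lemma}

\begin{proof}
For generic $x\in C_\circ$, the path $x+\pi$ avoids the faces of codimension two, and has no breakpoint on a hyperplane. By monotonicity, the alcoves which it visits form a $\lambda$-chain. Let $x$ tend to $0$ along a sequence of such points. There are finitely many $\lambda$-chains, so on a subsequence the chain is constant and the crossing times converge. This chain carries $\pi$, with the limiting times.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $J\in\A(w,\Gamma)$ and $\eta:=\Psi_\pi(J)$. Then $\max g\circ\eta\le\max(a_0,M)$. In cases {\rm(A)} and {\rm(B)}, we have $\max g\circ\eta=M$. In case {\rm(B)}, $\Psi_\pi(\sw_i(J))=\eta$. In case {\rm(A)},
\begin{equation}\label{eq:lift}
\wh\psi_{f_i(J)}(\pi(t))=\wh\psi_J(\pi(t))-\max\Big(0,\ \max_{t'\le t}g(\eta(t'))-M+1\Big)\wh\alpha_i\,;
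\end{equation}
in particular, $\Psi_\pi(f_i(J))=f_i\eta$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:free} and Lemmas \ref{lem:comm} and \ref{lem:carry}, we may assume that $\Gamma$ carries $\pi$. On $[\tau_j,\tau_{j+1}]$ the function $g\circ\eta$ is at most $a_j$, and it is weakly increasing if $\sigma_j=+$. The first statement follows from \eqref{eq:bound}.

In cases (A) and (B), Lemma \ref{lem:ops}(1) shows that $g\circ\eta$ is weakly increasing on $[\tau_k,\tau_n]$. Its value at $\tau_n$ is $M$; for $n=m+1$ this uses Lemma \ref{lem:levels}(1). So $M$ is its maximum. In case (B), it vanishes on $[0,\tau_n]$, so $s_i$ fixes this part of $\eta$, and we apply Lemma \ref{lem:ops}(3). In case (A), it is at most $M-1$ on $[0,\tau_k]$, by \eqref{eq:bound}, and equals $M-1$ at $\tau_k$. Now \eqref{eq:newpsi} gives \eqref{eq:lift}, and \eqref{eq:pathf} gives the last assertion.
\end{proof}

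\begin{lemma}\label{lem:T}
Let $K=T_{w,w'}(J)$. On the box $\Pi_\lambda$ we have $\psi_K=\psi_J$, and $h_K-h_J$ is the restriction of a linear function. In particular, $\Psi_\pi\circ T_{w,w'}=\Psi_\pi$.
\end{lemma}

\begin{proof}
Put $Z^+:=A_\circ+\lambda$. An element of $\A(w,\Gamma\Delta)$ defines a map on $\Omega(Z^+)$. Its restriction to $\Omega(C_\circ+\lambda)$ is the map defined by its part in $\Gamma$, since it can be computed using moves inside $\Gamma$. Hence steps (i) and (iii) do not change the map on $\Pi_\lambda$.

Consider step (ii). The hyperplanes of $\Delta$ pass through $0$. So the map attached to $A_\circ$ is $v-h\delta$ with $h$ linear, and the step changes only $h$. An alcove $C$ with $A_\circ\le C\le Z^+$ is reached by moves inside $\Gamma^+$. These moves, and the increments \eqref{eq:psi} after $A_\circ$, are the same before and after the step. So on all such alcoves $\psi$ is unchanged, and $h$ changes by one and the same linear function. Their closures cover the set where $0\le\inner x{\beta^\vee}\le\inner\lambda{\beta^\vee}+1$ for all $\beta\in\Phi^+$, and this set contains $\Pi_\lambda$.
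\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem {\rm\ref{thm:path}}]
(1) By Lemma \ref{lem:T}, the image $\mathcal I$ of $\A(w,\Gamma)$ under $\Psi_\pi$ does not depend on $w$. Given $i$, choose $w$ to be $i$-positive. Lemma \ref{lem:fold} shows that, for $\eta=\Psi_\pi(J)$, the maximum of $g\circ\eta$ is the integer $M(J)$, and that $\mathcal I$ is stable under $f_i$. If $e_i\eta$ is defined, then $M>L_m$. So $J=f_i(J')$ by Lemma \ref{lem:ops}(5), and $e_i\eta=\Psi_\pi(J')\in\mathcal I$. Also $\pi\in\mathcal I$, as it is the image of $\emptyset\in\A(1,\Gamma)$. Hence $\PP(\pi)\subseteq\mathcal I$. Conversely, Lemma \ref{lem:straight} with $w=1$ and Lemma \ref{lem:fold} show that every element of $\mathcal I$ is sent to $\pi$ by some sequence of operators $f_i$. Hence $\mathcal I=\PP(\pi)$.

Suppose that $J,K\in\A(w,\Gamma)$ have the same folded path, and apply to both the composition in Lemma \ref{lem:straight}. By Lemma \ref{lem:fold}, at each stage they have the same folded path, and so the same value of $M$. Thus the same word in the operators $f_i$ and $\sw_i$ sends both to $\emptyset$. This word is injective, so $J=K$.

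(2) The bijection $\Psi_{\pi'}\circ\Psi_\pi^{-1}$ preserves weights. It is independent of $\Gamma$ by Corollary \ref{cor:free}, and of $w$ by Lemma \ref{lem:T}. Computing it with $w=1$, we see that it sends $\pi$ to $\pi'$. Computing it with an $i$-positive $w$, we see from Lemma \ref{lem:fold} that it preserves the domain of $f_i$ and commutes with $f_i$. It then commutes with $e_i$ too.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:R}}]
(1) By Theorems \ref{thm:NS} and \ref{thm:path}(1), once $v_{a-1}$ is known, the block $J_a$ corresponds bijectively to $b_a\in B^{p_a,1}$. By induction on $a$, the map $\fil$ is a bijection.

Let $\pi_{\mathbf p}:=\pi_{\varpi_{p_1}}*\cdots*\pi_{\varpi_{p_d}}$. We claim that
\begin{equation}\label{eq:concat}
\Psi_{\pi_{\mathbf p}}(J)=b_1*\cdots*b_d.
\end{equation}
Moves inside a block change neither side. So we may assume that each block carries its segment, and then \eqref{eq:concat} is immediate from \eqref{eq:psi}. The paths $b_a$ have integer maxima, as noted in the previous proof. Hence concatenation identifies the crystal $B^{\otimes\mathbf p}$ with $\PP(\pi_{\mathbf p})$, and $\fil$ with $\Psi_{\pi_{\mathbf p}}$. The same holds for $\mathbf p'$. It follows that
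\[\fil\circ Y\circ\fil^{-1}=\Psi_{\pi_{\mathbf p'}}\circ\Psi_{\pi_{\mathbf p}}^{-1}.\]
By Theorem \ref{thm:path}(2) this is a crystal isomorphism, so it is $R$.

(2) By Corollary \ref{cor:free}, the right side of the formula is
\[E(J):=h_J(\varpi_p)+h_J(\varpi_q)-h_J(\varpi_p+\varpi_q).\]
Adding a linear function to $h_J$ does not change it. By Lemma \ref{lem:T}, $E(J)$ therefore depends only on $b=\fil(J)$, and not on $w$. It vanishes for $J=\emptyset$ and $w=1$.

To check \eqref{eq:energy}, take $w$ to be $i$-positive, and apply \eqref{eq:lift} to $\pi_{(p,q)}$ and $\pi_{(q,p)}$. If $i\ne0$, the three terms of $E$ are unchanged. Let $i=0$. Then $h_J(\varpi_p+\varpi_q)$ increases by $1$. The term $h_J(\varpi_p)$ increases by $1$ if the maximum $M$ is attained on the first half of the folded path, that is, if $f_0$ acts on the left factor of $b$. Otherwise the maximum on the first half is an integer less than $M$, and the term is unchanged. The same holds for $h_J(\varpi_q)$ and $R(b)$. So $E$ satisfies \eqref{eq:energy}, and $E=\en$ by connectedness.
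\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:arrows}}]
By Lemma \ref{lem:T} and Theorem \ref{thm:path}(1), $T_{w,w'}$ is the composite of the bijections $\A(w,\Gamma)\to\PP(\pi)\to\A(w',\Gamma)$ given by $\Psi_\pi$ and its inverse. This proves the first statement. Lemma \ref{lem:fold}, applied in $\A(v,\Gamma)$, gives $\widetilde f_i=\Psi_\pi^{-1}\circ f_i\circ\Psi_\pi$, with the same domain on both sides. Together with \eqref{eq:concat} this proves (1), and together with $\Psi_\pi\circ Y=\Psi_\pi$ it proves (2). By Lemma \ref{lem:fold} again, the maximum $\varphi_i$ of $g\circ\Psi_\pi(J)$ exceeds $a_0$ if and only if $M>a_0$, and in that case $f_i(J)=\widetilde f_i(J)$. This proves (3).
\end{proof}

\section{Proof of Lemma \ref{lem:diamond}}\label{sec:diamond}

After rescaling the roots, we may assume that $\Phi=\Phi'$ and that the real roots are the elements of $\Phi+\Z\delta$. Let $\chi(\zeta)$ be $0$ for $\zeta\in\Phi^+$ and $1$ for $\zeta\in-\Phi^+$. Then $\zeta+k\delta$ is positive if and only if $k\ge\chi(\zeta)$. For $u\in W$, let $P(u)$ be the set of positive real roots $\wh\zeta$ with $u^{-1}\cl(\wh\zeta)>0$.

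Given $\beta\in\Phi^+$, put $\gamma:=u\beta$ and $\wh\gamma:=\gamma+\chi(\gamma)\delta$. An \emph{obstruction} for $(u,\beta)$ is a root $\wh\zeta\ne\wh\gamma$ such that both $\wh\zeta$ and $-s_{\wh\gamma}\wh\zeta$ lie in $P(u)$.

\begin{lemma}\label{lem:obs}
There is an edge $u\to us_\beta$ if and only if $(u,\beta)$ has no obstruction.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the finite set of positive roots made negative by $s_{\wh\gamma}$, and let $\Sigma$ be the sum over $\wh\zeta\in\mathcal N$ of the signs of $u^{-1}\cl(\wh\zeta)$. The number of elements of $\mathcal N$ projecting to $\zeta$ is $\max(0,\nu(\zeta))$, where
\[\nu(\zeta):=\chi(\gamma)\inner\zeta{\gamma^\vee}+\chi(s_\gamma\zeta)-\chi(\zeta).\]
Since $\nu(-\zeta)=-\nu(\zeta)$, we obtain
\[\Sigma=\sum_{\zeta\in u\Phi^+}\nu(\zeta)=2\chi(\gamma)\inner{\rho'}{\beta^\vee}+\ell(us_\beta)-\ell(u).\]
So the edge exists if and only if $\Sigma=1$.

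The map $-s_{\wh\gamma}$ is an involution of $\mathcal N$. Its only fixed point is $\wh\gamma$, which lies in $P(u)$. The two roots in any other orbit add up to a positive multiple of $\wh\gamma$, so at least one of them lies in $P(u)$. Hence $\Sigma-1$ is the number of obstructions.
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{lem:diamond}}]
(1) For $\beta=u^{-1}\alpha_i$ we have $\wh\gamma=\wh\alpha_i$ and $\mathcal N=\{\wh\alpha_i\}$, so there is no obstruction.

(2) Write $v=us_\beta$. From $u^{-1}\alpha_i>0>s_\beta u^{-1}\alpha_i$ we get $\inner{\alpha_i}{\gamma^\vee}>0$. If $\wh\gamma\ne\wh\alpha_i$, then $s_{\wh\gamma}\wh\alpha_i=\wh\alpha_i-\inner{\alpha_i}{\gamma^\vee}\wh\gamma$ is a negative root. As $u^{-1}\cl(-s_{\wh\gamma}\wh\alpha_i)=-v^{-1}\alpha_i>0$, the root $\wh\alpha_i$ is an obstruction, which is impossible. So $\wh\gamma=\wh\alpha_i$ and $v=s_iu$.

(3) Let $u$ and $v=us_\beta$ both be $i$-positive. It suffices to show that $u\to v$ is an edge if and only if $s_iu\to s_iv$ is, and that the affine labels correspond. We have $\gamma\ne\pm\alpha_i$. So $\wh s_i$ maps the positive roots projecting to $\gamma$ onto those projecting to $s_i\gamma$. It fixes $\delta$, and hence $\wh s_i\wh\gamma=s_i\gamma+\chi(s_i\gamma)\delta$. Moreover $P(s_iu)=\wh s_i(P(u)\setminus\{\wh\alpha_i\})$. Since $v$ is $i$-positive, $-s_{\wh\gamma}\wh\alpha_i\notin P(u)$, so neither this root nor $\wh\alpha_i$ is an obstruction for $(u,\beta)$. Therefore $\wh s_i$ is a bijection between the obstructions for $(u,\beta)$ and those for $(s_iu,\beta)$.

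(4) Here $\Phi'$ has type $C_r$. For a down edge with label $\ve_a+\ve_b$ we would have $\wh\gamma=u(\ve_a+\ve_b)+\delta$. But $-s_{\wh\gamma}$ exchanges $2u\ve_a+\delta$ and $2u\ve_b+\delta$, and both lie in $P(u)$. They are obstructions, so there is no such edge.
\end{proof}

\end{document}
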